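# Every rooted digraph has a large vertex-flame: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gut and Joó proved that every rooted digraph of size at most $\aleph_1$ has a large vertex-flame, and conjectured that the size restriction is unnecessary. We give a short proof of their theorem that works in every cardinality, and so also proves the conjecture. The only results quoted are the infinite Menger theorem and Pym's linkage theorem.

## 1. Introduction

Digraphs are simple and may have any cardinality. Paths are finite and directed. A rooted digraph has a distinguished vertex $r$ with no in-edges. We work in ZFC.

**Theorem 1.** *Every rooted digraph $D$ has a spanning subdigraph $L$ that contains, for each vertex $v\ne r$, a system $\mathcal P_v$ of internally disjoint $r$–$v$ paths with the following properties.*

1. *$\mathcal P_v$ uses every in-edge of $v$ in $L$.*
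2. *$\mathcal P_v$ contains the one-edge path $rv$ if $rv\in E(D)$. From each of its other paths one can choose an internal vertex so that the chosen set meets every $r$–$v$ path of $D-rv$.*

Property 1 says that $L$ is a *vertex-flame*, and property 2 says that $L$ is *large*.

**Previous results.** The finite case is due to Lovász [8] and was found independently by Calvillo Vives [2]. Joó [6] proved the countable case. Erde, Gollin and Joó [3] showed that every vertex-flame in a countable digraph extends to a large one. Gut and Joó [4, Theorem 1.3] proved Theorem 1 for digraphs of size at most $\aleph_1$ and conjectured it in general. To my knowledge, this is the best previous result and theirs is its only previous proof. The later papers [5, 7] concern the edge-disjoint variant.

**What is new.** We prove Theorem 1 with no size restriction, by an argument much shorter than that of [4]. We need no elementary submodels, quasi-flames or augmenting walks, and none of the linkage-preservation lemmas of [3, 4].

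As in [6], we treat the vertices one at a time: we choose a path system for $v$ and delete the in-edges of $v$ that it does not use. This system must use all in-edges of $v$ on which earlier systems rely. The difficulty is that there may be infinitely many of these.

The new idea is to treat the vertices *in increasing order of their connectivity from the root*. The vertices of a given infinite connectivity $\lambda$ can be scheduled so that each has fewer than $\lambda$ prescribed in-edges. For routing fewer than $\lambda$ paths, any vertex of connectivity at least $\lambda$ is as good a starting point as the root. After one preliminary pruning, the prescribed edges can therefore be reached greedily.

The bubbles of Section 3, Lemma 3 and Lemma 4(a) are adapted from Joó [6]; see also Joó and Tao [7]. The use of Pym's theorem to keep prescribed edges also comes from [6]. Section 4.1 adapts the flame-extension argument of [2, 6]. We prove all of these in the form needed.

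## 2. Preliminaries

An *$X$–$Y$ path* has exactly its first vertex in $X$ and exactly its last vertex in $Y$. A *$v$-fan* is a set of paths of positive length that end in $v$ and are otherwise disjoint. It is a fan *from $X$* if all its paths start in $X$. A *transversal* of a $v$-fan consists of one vertex other than $v$ from each path. A set $T$ *separates $X$ from $v$* if $v\notin T$ and $T$ meets every path from $X$ to $v$.

We quote two theorems, both also used in [4, 6]. They hold for arbitrary vertex sets $X,Y$ in an arbitrary digraph.

**Theorem A** (Aharoni and Berger [1, Theorem 1.6]). *There is a set of disjoint $X$–$Y$ paths, and a choice of one vertex from each, such that the chosen set meets every $X$–$Y$ path.*

**Theorem B** (Pym [9]). *If $\mathcal P$ and $\mathcal Q$ are sets of disjoint $X$–$Y$ paths, then there is a set of disjoint $X$–$Y$ paths whose first vertices include those of $\mathcal P$ and whose last vertices include those of $\mathcal Q$.*

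Given $v\notin X$, replace $v$ by a separate new head for each of its in-edges, and let $Y$ be the set of new vertices. This gives the fan forms of the two theorems:

- **A.** Some $v$-fan of $X$–$v$ paths has a transversal that separates $X$ from $v$.
- **B.** If $\mathcal P,\mathcal Q$ are $v$-fans of $X$–$v$ paths, then some $v$-fan of $X$–$v$ paths uses all first vertices of $\mathcal P$ and all last edges of $\mathcal Q$.

Theorem A cannot be avoided, since property 2 at a single vertex already implies it.

It is convenient to replace the root by a set of sources.

**Theorem 2.** *Let the vertex set of a digraph $D$ be partitioned into sets $A$ and $U$, where no edge has its head in $A$. Then $D$ has a spanning subdigraph $L$ that contains, for every $v\in U$, a $v$-fan from $A$ which uses all in-edges of $v$ in $L$ and has a transversal separating $A$ from $v$ in $D$.*

*Proof of Theorem 1 from Theorem 2.* Subdivide each edge $rw$ by a new vertex $a_w$, delete $r$, and let $A$ be the set of new vertices. Apply Theorem 2, and consider the fan and transversal for $v$. If $rv$ was an edge, the transversal must contain $a_v$, so the fan contains the path $a_vv$. Any $a_w$ in the transversal with $w\ne v$ can be replaced by its unique out-neighbour $w$. Now identify all of $A$ with $r$. ∎

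From now on $D,A,U$ are as in Theorem 2, and all subdigraphs are spanning. The *connectivity* $\kappa(v)$ of $v\in U$ is the least cardinality of a set separating $A$ from $v$ in $D$. Every $v$-fan from $A$ has at most $\kappa(v)$ paths.

## 3. Bubbles

For $H\subseteq D$ and $X\subseteq U$, let $\partial_HX$ be the set of vertices outside $X$ that send an edge of $H$ into $X$. A path of $H$ that starts outside $X$ and ends in $X$ meets $\partial_HX$ before it meets $X$.

We call $X$ a *$v$-bubble* of $H$ if $v\in X$ and $\partial_HX$ is exactly the set of first vertices of some $v$-fan in $H$. Such a fan is a *witness* of $X$. For example, $\{v\}$ is a $v$-bubble, witnessed by the in-edges of $v$. We use two elementary facts.

**(F1)** *Each path of a witness lies in $X$, apart from its first vertex. Hence, if $H'\subseteq H$ contains the witness, then $\partial_{H'}X=\partial_HX$ and $X$ is a $v$-bubble of $H'$.*

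Indeed, a path with a later vertex outside $X$ would meet $\partial_HX$ a second time, in the first vertex of another path.

**(F2)** *Suppose a $v$-fan in $H$ has a transversal $T$ that separates $A$ from $v$ in $H$. Let $X$ be the set of vertices of $H-T$ that cannot be reached from $A$ in $H-T$. Then $X$ is a $v$-bubble with $\partial_HX=T$, witnessed by the terminal segments of the fan from $T$.*

Indeed, $v\in X\subseteq U$ and $\partial_HX\subseteq T$. Each terminal segment must meet $\partial_HX$, and it can do so only in its first vertex.

**Lemma 3.** *For every $H\subseteq D$ and $v\in U$ there is a $v$-bubble $B=B_H(v)$ of $H$ with the following properties.*

*(a) For each $w\in B$, every $w$-bubble of $H$ is a subset of $B$. In particular, $B$ is the largest $v$-bubble of $H$.*

*(b) Every witness of $B$ extends backwards in $H$ to a $v$-fan from $A$ with transversal $\partial_HB$.*

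*Proof.* Write $\partial=\partial_H$. Consider the pairs $(X,P)$, where $X$ is a $v$-bubble and $P=(P_s:s\in\partial X)$ is a witness indexed by first vertices. Put $(X,P)\le(X',P')$ if $X\subseteq X'$ and $P_s=P'_s$ for all $s\in\partial X\setminus X'$. This is a partial order.

Let $X^*$ be the union of the bubbles in a nonempty chain. Each $s\in\partial X^*$ lies in $\partial X$ for all sufficiently large members $(X,P)$ of the chain, always with the same path $P_s$. Any two of these paths lie in a common witness. So they form a witness of $X^*$, and the chain has an upper bound. By Zorn's lemma there is a maximal pair $(B,P)$.

(a) Let $w\in B$, and let $Y$ be a $w$-bubble with witness $(Q_s:s\in\partial Y)$. We assign a path to each $s\in\partial(B\cup Y)$. If $s\in\partial B$, keep $P_s$. Otherwise $s\in\partial Y$. In that case follow $Q_s$ to its first vertex $t$ in $\partial B$, and continue along $P_t$.

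Here $t\ne s$, so $t\in Y$ by (F1), and $P_t$ is not one of the kept paths. The initial segments taken from the paths $Q_s$ meet $B\cup\partial B$ only in their last vertices. They are pairwise disjoint because they avoid $w\in B$. So the assigned paths witness that $B\cup Y$ is a $v$-bubble, and the resulting pair is at least $(B,P)$. By maximality, $Y\subseteq B$.

(b) Theorem A gives disjoint $A$–$\partial B$ paths and a set $T$, consisting of one vertex from each, that meets all $A$–$\partial B$ paths. These paths avoid $B$. Continuing them along the given witness yields a $v$-fan from $A$ with transversal $T$.

The set $T$ separates $A$ from every vertex of $B$. Hence (F2) gives a $v$-bubble $X\supseteq B$ with $\partial X=T$. By (a) we have $X=B$, so $T=\partial B$. Thus every path of the witness has been extended. ∎

Call $H\subseteq D$ *good* if for every edge $uw\in E(D)\setminus E(H)$ there is a $w$-bubble $X$ of $H$ with $u\in X\cup\partial_HX$.

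**Lemma 4.** *Let $H$ be good, let $v\in U$, and let $B=B_H(v)$. Then:*

*(a) $\partial_HB=\partial_DB$;*

*(b) every witness of $B$ has exactly $\kappa(v)$ paths, and $H$ contains a $v$-fan from $A$ of this size;*

*(c) the head of every edge in a witness of $B$ has connectivity at most $\kappa(v)$.*

*Proof.* Let $uw\in E(D)\setminus E(H)$ with $w\in B$, and take $X$ as in the definition of good. By Lemma 3(a), $X\subseteq B$, so $u\in B\cup\partial_HB$. This proves (a).

By (a), the set $\partial_HB$ separates $A$ from each $w\in B$ in $D$. By Lemma 3(b), $H$ contains a $v$-fan from $A$ of size $|\partial_HB|$. Therefore
$$\kappa(w)\le|\partial_HB|\le\kappa(v)\qquad\text{for all }w\in B.$$
Taking $w=v$ gives (b), and (c) follows using (F1). ∎

## 4. Proof of Theorem 2

We choose a good subdigraph $H_0$ and then delete edges in a transfinite process, taking intersections at limits.

To *prune $v$ to* a $v$-fan means to delete the in-edges of $v$ that the fan does not use. To *finish $v$* means to choose a witness $\mathcal R_v$ of $B_H(v)$, where $H$ is the current digraph, and to prune $v$ to $\mathcal R_v$. Every vertex of $U$ will be finished exactly once.

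### 4.1. Vertices of finite connectivity

Consider the subdigraphs $H\subseteq D$ such that, for each $v\in U$:

- if $\kappa(v)$ is infinite, then $H$ contains all in-edges of $v$ in $D$;
- if $\kappa(v)$ is finite, then $H$ contains a $v$-fan from $A$ that uses all in-edges of $v$ in $H$.

Deleting all in-edges of all vertices of finite connectivity gives one such subdigraph. The family is closed under unions of nonempty chains: if $\kappa(v)$ is finite, then $v$ has at most $\kappa(v)$ in-edges in each member, so its set of in-edges is eventually constant along the chain. Let $H_0$ be a maximal member.

We show that $H_0$ is good. Let $uv\in E(D)\setminus E(H_0)$, so that $\kappa(v)$ is finite. Let $k$ be the in-degree of $v$ in $H_0$, and let $\mathcal P$ be a $v$-fan from $A$ of size $k$ in $H_0$. By maximality, $H_0+uv$ has no $v$-fan from $A$ of size $k+1$. By Theorem A, some set $T$ of at most $k$ vertices separates $A$ from $v$ in $H_0+uv$.

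This $T$ must be a transversal of $\mathcal P$. Let $X$ be the $v$-bubble of $H_0$ given by (F2). Then $u\in X\cup T=X\cup\partial_{H_0}X$, since otherwise $v$ could be reached from $A$ through $uv$ while avoiding $T$. So $H_0$ is good.

We begin the process by finishing all vertices of finite connectivity in $H_0$. This deletes nothing: by Lemma 4(b), $\mathcal R_v$ uses $\kappa(v)$ in-edges of $v$, and there are no more.

### 4.2. The rule of the process

Each vertex $v$ of infinite connectivity will be pruned twice. It is first pruned to a provisional fan $\mathcal Q_v$, which has a transversal separating $A$ from $v$ in the digraph in which it is chosen. Later it is finished. There are no other deletions. We shall obey one rule:

> **(∗)** No edge of $\mathcal R_v$ is ever deleted, and no edge of $\mathcal Q_v$ is deleted before $v$ is finished.

**Lemma 5.** *As long as (∗) has been obeyed, the current digraph $L$ is good. If, in addition, every vertex of $U$ is finished, then $L$ satisfies Theorem 2.*

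*Proof.* We prove goodness by induction along the process. Let $uv\in E(D)\setminus E(L)$.

If $v$ is finished, let $H$ be the good digraph in which $\mathcal R_v$ was chosen, and put $X=B_H(v)$. Then $u\in X\cup\partial_HX$ by Lemma 4(a).

Otherwise $v$ has been pruned to $\mathcal Q_v$, which was chosen in a digraph $H$ containing $uv$. By (F2), terminal segments of $\mathcal Q_v$ witness a $v$-bubble $X$ of $H$. Since $uv\in E(H)$, again $u\in X\cup\partial_HX$.

In both cases the witness still lies in $L$, by (∗). By (F1), $X$ is a $v$-bubble of $L$ with $\partial_LX=\partial_HX$. Hence $L$ is good.

Now suppose that all vertices of $U$ are finished. Fix $v\in U$, let $H$ be the digraph in which $\mathcal R_v$ was chosen, and put $B=B_L(v)$. By (F1), $B_H(v)$ is a $v$-bubble of $L$, so $B_H(v)\subseteq B$. On the other hand, Lemma 4(a) gives
$$\partial_LB\subseteq\partial_HB\subseteq\partial_DB=\partial_LB.$$
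So $B$ is also a $v$-bubble of $H$, and therefore $B=B_H(v)$.

Thus $\mathcal R_v$ is a witness of $B_L(v)$ in $L$. By Lemma 3(b), it extends in $L$ to a $v$-fan from $A$ with transversal $\partial_LB=\partial_DB$. This set separates $A$ from $v$ in $D$. The fan uses all in-edges of $v$ in $L$, because $v$ was pruned to $\mathcal R_v$. ∎

It remains to finish all vertices of infinite connectivity while obeying (∗).

### 4.3. Vertices of infinite connectivity

Go through the infinite values $\lambda$ of $\kappa$ in increasing order. Stage $\lambda$ prunes only the vertices of
$$U_\lambda=\{v\in U:\kappa(v)=\lambda\}$$
and finishes all of them. By Lemma 4(c), it deletes no edge of a fan $\mathcal R_w$ with $\kappa(w)<\lambda$. So we need only check (∗) for the fans chosen during this stage.

**Step 1: provisional pruning.** Let
$$Z=A\cup\{z\in U:\kappa(z)\ge\lambda\}.$$
Apply Theorem A in the current digraph to choose, for every $v\in U_\lambda$, a $v$-fan $\mathcal Q_v$ of $(Z\setminus\{v\})$–$v$ paths with a transversal separating $Z\setminus\{v\}$ from $v$. In particular, the transversal separates $A$ from $v$. Simultaneously prune each $v\in U_\lambda$ to $\mathcal Q_v$.

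The paths of $\mathcal Q_v$ have no internal vertex in $Z\supseteq U_\lambda$. So pruning other vertices of $U_\lambda$, now or later, deletes none of their edges. This proves the part of (∗) that concerns the provisional fans.

**Claim.** *Suppose that Step 1 has been carried out, that (∗) has been obeyed so far, and that $v\in U_\lambda$ is unfinished. Let $H$ be the current digraph, and let $I$ be a set of fewer than $\lambda$ in-edges of $v$ in $H$. Then some witness of $B_H(v)$ uses every edge of $I$.*

*Proof.* Take the $|I|$ paths of $\mathcal Q_v$ whose last edges are in $I$. They lie in $H$. We extend them backwards to $A$ one at a time, in any well-order, keeping a $v$-fan throughout.

Suppose the next path starts at $z\notin A$. Then $\kappa(z)\ge\lambda$. Since $H$ is good by Lemma 5, Lemma 4(b) gives a $z$-fan from $A$ in $H$ with at least $\lambda$ paths. Our current $v$-fan consists of $|I|$ finite paths, so it has fewer than $\lambda$ vertices. Hence some path of the $z$-fan meets it only in $z$. Prepend that path.

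The result is a $v$-fan from $A$ whose set of last edges is $I$. Each of its paths meets $S=\partial_HB_H(v)$. Let $\mathcal Q$ consist of their terminal segments from their last vertices in $S$, and let $\mathcal P$ be any witness of $B_H(v)$. Theorem B gives a $v$-fan of $S$–$v$ paths that uses all of $S$ and all of $I$. This is the required witness. ∎

**Step 2: finishing.** Fix pairwise disjoint sets $J_\alpha\subseteq\{\beta:\alpha<\beta<\lambda\}$ of size $\lambda$, one for each $\alpha<\lambda$. To obtain them, partition $\lambda$ into $\lambda$ sets of size $\lambda$ and remove the ordinals $\le\alpha$ from the $\alpha$-th set.

We work in *rounds*, each with time steps $\alpha<\lambda$. Between rounds we maintain the following condition, which holds vacuously at first:

> **(†)** Every vertex of $U_\lambda$ that lies on a fan $\mathcal R_w$ chosen in this stage is finished.

To start a round, schedule any unfinished vertex of $U_\lambda$ for time $0$. At time $\alpha$, do nothing unless an unfinished vertex $v$ is scheduled for that time. In that case proceed as follows.

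1. Let $I$ be the set of in-edges of $v$ used by the fans $\mathcal R_w$ already chosen in this stage. By (†), only fans chosen in the current round contribute. Each contributes at most one edge, since at most one of its paths contains $v$. Hence $|I|\le|\alpha|<\lambda$.
2. By the Claim, finish $v$ with a witness $\mathcal R_v$ that uses all of $I$. This obeys (∗).
3. By Lemma 4(b), $\mathcal R_v$ has $\lambda$ paths and hence $\lambda$ vertices. Schedule the unfinished vertices of $U_\lambda$ on $\mathcal R_v$ for distinct times in $J_\alpha$.

A vertex may be scheduled more than once, but no time receives two vertices, because the sets $J_\alpha$ are disjoint. Every scheduled vertex is finished by the end of the round, so (†) holds again. It also holds after a limit number of rounds, since each fan was chosen in some completed round.

Each round finishes at least one new vertex. Repeating rounds transfinitely therefore finishes all of $U_\lambda$, which completes stage $\lambda$.

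After all stages, every vertex of $U$ is finished and (∗) has been obeyed throughout. By Lemma 5, the resulting digraph satisfies Theorem 2. This proves Theorem 1. ∎

**Remark.** The argument does not settle the edge-disjoint variant asked about in [4, 7]. A system of edge-disjoint paths may use infinitely many in-edges of one internal vertex, so the bound $|I|\le|\alpha|$ fails there.

## References

1. R. Aharoni and E. Berger, *Menger's theorem for infinite graphs*, Invent. Math. 176 (2009), 1–62.
2. G. Calvillo Vives, *Optimum branching systems*, PhD thesis, University of Waterloo, 1978.
3. J. Erde, J. P. Gollin and A. Joó, *Enlarging vertex-flames in countable digraphs*, J. Combin. Theory Ser. B 151 (2021), 263–281.
4. F. Gut and A. Joó, *Large vertex-flames in uncountable digraphs*, arXiv:2107.12935.
5. Z. Jankó and A. Joó, *Well-order a flame*, arXiv:2602.01184.
6. A. Joó, *Vertex-flames in countable rooted digraphs preserving an Erdős–Menger separation for each vertex*, Combinatorica 39 (2019), 1317–1333; arXiv:1710.03931.
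7. A. Joó and Q. Tao, *Large flames in rooted acyclic digraphs without backward-infinite paths*, arXiv:2511.22140.
8. L. Lovász, *Connectivity in digraphs*, J. Combin. Theory Ser. B 15 (1973), 174–177.
9. J. S. Pym, *The linking of sets in graphs*, J. London Math. Soc. 44 (1969), 542–550.
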